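\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\field}{{\bf k}}
\newcommand{\Init}{\operatorname{in}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Face numbers and relative homology of simplicial pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bj\"orner--Kalai theorem describes all possible face numbers and Betti numbers of a simplicial complex. The corresponding problem for a complex, a subcomplex and their relative homology was left open by Duval in 1999. It is shown that the answer changes in dimension three. For pairs of dimension at most two, a complete numerical characterization is given. It is independent of the field and can be tested in polynomial time. For pairs of dimension at most $d$, where $d\geq 3$ is fixed, the recognition problem is proved to be NP-hard over every field. The hardness proof rests on a uniqueness theorem for certain complexes that attain equality in the Bj\"orner--Kalai inequality.
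\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the problem, studied by Duval in \cite{Du}, of characterizing the face numbers and Betti numbers of a {\em pair} of simplicial complexes.

Fix a field $\field$. All complexes are finite and have at least one vertex. For a complex $X$ we write $f_i(X)$ for the number of $i$-dimensional faces and $\beta_i(X)=\dim\widetilde H_i(X;\field)$ for the reduced Betti numbers. The Kruskal--Katona theorem \cite{Kr}, \cite{Ka} determines the possible vectors $f(X)$. The extended Euler--Poincar\'e theorem of Bj\"orner and Kalai \cite{BK} determines the possible pairs $(f(X),\beta(X))$.

Now let $\Gamma$ be a subcomplex of a complex $\Delta$ of dimension at most $d$, and put $\beta_i(\Delta,\Gamma)=\dim H_i(\Delta,\Gamma;\field)$. We call the array
\begin{equation}\label{profile}
\bigl(f_i(\Gamma),\ \beta_i(\Gamma),\ f_i(\Delta),\ \beta_i(\Delta),\ \beta_i(\Delta,\Gamma)\bigr)_{0\leq i\leq d}
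\end{equation}
the {\em profile} of the pair. The problem is to decide which arrays are profiles.

Duval \cite{Du} found strong necessary conditions and showed by an example that they are not sufficient. He also solved the coarser problem in which only the difference of two Betti sequences is prescribed. Face numbers of relative complexes on a fixed ground set, with no homology prescribed, were characterized by Codenotti, Katth\"an and Sanyal \cite{CKS}. To our knowledge Duval's conditions have remained the best result on the full problem.

Our results are easier to state after a change of coordinates. Let $z_i(X)$ and $b_i(X)$ be the dimensions of the spaces $Z_i(X)$ and $B_i(X)$ of reduced cycles and boundaries. Let $p_i$ be the rank of $\widetilde H_i(\Gamma)\to\widetilde H_i(\Delta)$, and let $q_i=\dim(Z_i(\Gamma)\cap B_i(\Delta))$. With $b_{-1}=1$ and $\beta_{-1}=p_{-1}=0$, the definitions and the long exact sequence of the pair give
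\begin{equation}\label{coordinates}
\begin{gathered}
f_i(X)=z_i(X)+b_{i-1}(X),\qquad \beta_i(X)=z_i(X)-b_i(X),\\
\beta_i(\Delta,\Gamma)=\beta_i(\Delta)-p_i+\beta_{i-1}(\Gamma)-p_{i-1},\qquad q_i=z_i(\Gamma)-p_i.
\end{gathered}
\end{equation}
For an arbitrary integer array of the shape (\ref{profile}) we keep $\Gamma$ and $\Delta$ as labels and use (\ref{coordinates}) to define $z_i,b_i,p_i,q_i$ recursively. For $e=\binom s2+r$ with $0\leq r<s$, put
$$\tau(e)=\binom s3+\binom r2 .$$
By the Kruskal--Katona theorem this is the largest number of triangles in a graph with $e$ edges.

\begin{theorem}\label{Thm1}
Let $d=2$. An integer array {\rm(\ref{profile})} is a profile if and only if the following conditions hold.
\begin{enumerate}
\item For each of $\Gamma$ and $\Delta$ one has $b_0,b_1\geq0$, $b_2=0$, $z_1\leq\binom{b_0}2$ and $z_2\leq\tau(b_1)$.
\item For $i=0,1,2$ one has $0\leq p_i\leq\min\{\beta_i(\Gamma),\beta_i(\Delta)\}$ and $q_i\leq b_i(\Delta)$.
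\item $\beta_2(\Delta)\leq T\bigl(b_0(\Gamma),\,b_0(\Delta)-b_0(\Gamma),\,b_1(\Delta),\,p_1,\,q_1\bigr)$, where $T$ is the explicit function of Definition \ref{T}.
\end{enumerate}
These conditions can be tested in time polynomial in the binary length of the array.
\end{theorem}

Condition (1) is the Bj\"orner--Kalai condition for each of the two complexes, and condition (2) is linear algebra. Condition (3) bounds the second homology of $\Delta$ in terms of the map induced on first homology. One dimension higher the situation is quite different.

\begin{theorem}\label{Thm2}
For every field $\field$ and every fixed $d\geq3$, it is NP-hard to decide whether an integer array {\rm(\ref{profile})}, written in binary, is a profile.
\end{theorem}

In fixed dimension the Kruskal--Katona and Bj\"orner--Kalai conditions can be tested in polynomial time. So can any fixed finite system of inequalities built from polynomials and Kruskal--Katona functions. Thus, unless P${}={}$NP, an efficiently testable extended Euler--Poincar\'e theorem for pairs exists exactly when $d\leq2$.

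Computational complexity was proposed as a yardstick for sets of $f$-vectors by Nevo \cite{Ne}. In connection with flag vectors of spheres, he also pointed to the theorem of Manders and Adleman \cite{MA} from which our reduction starts.

The paper is organized as follows. Section \ref{cycles_section} collects the facts on shadows and cycles that we need. In Section \ref{two_section} we solve an extremal problem for graphs and deduce Theorem \ref{Thm1}. Section \ref{rigid_section} shows that certain colex families are determined by their size and top Betti number. This is applied in Section \ref{three_section} to prove Theorem \ref{Thm2}. The last section contains remarks and two questions.

\section{Shadows, cycles and initial families}\label{cycles_section}

In this section we recall the Kruskal--Katona theorem with its case of equality, and explain how spaces of cycles give rise to set families.

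The {\em shadow} $\sh\cF$ of a family $\cF$ of $k$-sets consists of the $(k-1)$-subsets of its members. A {\em clique} of $\cF$ is a set all of whose $k$-subsets lie in $\cF$. We write $v*\cF=\{F\cup\{v\}:F\in\cF\}$. On an ordered ground set, $F$ precedes $F'$ in the {\em colex order} if the largest element of their symmetric difference lies in $F'$. A {\em colex family} is a family isomorphic to an initial segment of this order.

Every positive integer has a unique expansion $z=\sum_{i=t}^k\binom{n_i}i$ with $n_k>\dots>n_t\geq t\geq1$. Put $\sh_k(z)=\sum_{i=t}^k\binom{n_i}{i-1}$ and $\sh_k(0)=0$. This is the size of the shadow of the colex family with $z$ members, so $\sh_k$ is nondecreasing.

\begin{theorem}\label{KK}
Let $\cF$ be a family of $z$ sets of size $k$.
\begin{enumerate}
\item {\rm(Kruskal \cite{Kr}, Katona \cite{Ka})} $|\sh\cF|\geq\sh_k(z)$.
\item {\rm(F\"uredi--Griggs \cite[Thm.~2.6]{FG}, M\"ors \cite[Thm.~7]{Mo}; see also \cite{SV})} If equality holds and $t\geq2$ in the expansion of $z$, then $\cF$ is a colex family.
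\end{enumerate}
\end{theorem}

Let $V$ be the vector space with a basis $\{e_v\}$ indexed by the vertices. We regard $i$-chains as elements of $\bigwedge^{i+1}V$. The boundary map $\partial$ is then contraction with $\sum_v e_v^*$.

Let $U\subseteq V$ be a subspace with an ordered basis $g_1,g_2,\dots$. The products $g_F=\bigwedge_{j\in F}g_j$ with $|F|=k$ form a basis of $\bigwedge^kU$. The {\em initial set} of a nonzero element is the colex-largest $F$ such that $g_F$ occurs in it. For a subspace $Z\subseteq\bigwedge^kU$, let $\Init(Z)$ be the family of initial sets of its nonzero elements. Gaussian elimination gives $|\Init(Z)|=\dim Z$. Since the $k$-subsets of $[a]=\{1,\dots,a\}$ form an initial segment,
\begin{equation}\label{restrict}
\Init\bigl(Z\cap{\textstyle\bigwedge^k}\langle g_1,\dots,g_a\rangle\bigr)=\Init(Z)\cap\binom{[a]}k .
\end{equation}

The next lemma is a form of the algebraic shifting argument of \cite{BK}. It matters for us that the basis need not be generic.

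\begin{lemma}\label{initial}
Let $X$ be a complex and let $i\geq1$.
\begin{enumerate}
\item Contraction with any linear form maps $Z_i(X)$ into $B_{i-1}(X)$.
\item $Z_i(X)\subseteq\bigwedge^{i+1}B_0(X)$.
\item For any ordered basis of any subspace $U\supseteq B_0(X)$,
$$\sh\Init(Z_i(X))\subseteq\Init(B_{i-1}(X)).$$
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to prove (1) for the forms $e_v^*$. Write a cycle as $\zeta=e_v\wedge\zeta'+\zeta''$, where $\zeta'$ and $\zeta''$ do not involve $v$. The contraction of $\zeta$ is $\zeta'$, and the terms of $\partial\zeta=0$ that do not involve $v$ give
\begin{equation}\label{link}
\zeta'=-\partial\zeta''.
\end{equation}
This proves (1). Consequently all $i$-fold contractions of $\zeta$ lie in $B_0(X)$, which is equivalent to (2). If $F$ is the initial set of $\zeta$ and $j\in F$, then $F\setminus\{j\}$ is the initial set of the contraction of $\zeta$ with $g_j^*$. Thus (3) follows from (1).
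\end{proof}

For a family $\cF$ of $k$-sets, $k\geq2$, let $Z(\cF)$ be the space of cycles supported on $\cF$, and let $z(\cF)$ be its dimension. The boundaries of the members of $\cF$ span a space of dimension $|\cF|-z(\cF)$. Hence Lemma \ref{initial}(3) and Theorem \ref{KK}(1) yield the top-dimensional Bj\"orner--Kalai inequality in the form
\begin{equation}\label{BKineq}
\sh_k(z(\cF))\leq|\sh\Init(Z(\cF))|\leq|\cF|-z(\cF).
\end{equation}

Call a vertex $o$ an {\em apex} of $\cF$ if $F\cup\{o\}$ is a clique for every $F\in\cF$ with $o\notin F$. This is the near-cone condition of \cite{BK}.

\begin{lemma}\label{apex}
If $o$ is an apex of $\cF$, then the cycles $\partial(e_o\wedge e_F)$, where $F\in\cF$ and $o\notin F$, form a basis of $Z(\cF)$.
\end{lemma}

\begin{proof}
These cycles are supported on $\cF$. The only term of $\partial(e_o\wedge e_F)$ that avoids $o$ is $e_F$. By (\ref{link}), a cycle is determined by its terms that avoid $o$.
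\end{proof}

\section{Triangles in graphs and pairs of dimension two}\label{two_section}

The goal of this section is Theorem \ref{Thm1}. Most of the work goes into the following extremal problem.

Let $a,c,e,p,q$ be nonnegative integers such that
\begin{equation}\label{feasible}
q\leq e,\qquad p+q\leq\binom a2,\qquad e+p\leq\binom{a+c}2 .
\end{equation}
Let $A$ and $C$ be disjoint ordered sets of sizes $a$ and $c$. A graph on $A\cup C$ is {\em admissible} if it has $e$ edges, and $A$ contains at least $q$ edges and at least $p$ nonedges. We ask how many triangles an admissible graph can have.

\begin{definition}\label{T}
Write $w^*=\min\{e,\binom a2-p\}$ as $w^*=\binom x2+y$ with $0\leq y<x$, and put $\rho=e-\binom{x+c}2-y$. The number $T=T(a,c,e,p,q)$ is defined as follows.
\begin{enumerate}
\item If $\rho\geq0$, write $\rho=\lambda c+\rho'$ with $0\leq\rho'<c$. (If $c=0$, take $\lambda=\rho'=0$.) Then
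$$T=\binom{x+c}3+\binom y2+y\min\{\rho,c\}+\lambda\binom c2+\binom{\rho'}2 .$$
\item If $\rho<0$, let $y_0=\max\{0,q-\binom x2\}$, and let $j^*$ be the largest $j\geq0$ with $\binom{x+j}2+y+j\leq e$. Then
$$T=\max_{y_0\leq\delta\leq y+j^*}\varphi(\delta),\qquad\mbox{where }\ \varphi(\delta)=\tau(e-\delta)+\binom\delta2 .$$
\end{enumerate}
\end{definition}

Since $q\leq w^*$, we have $y_0\leq y$. The maximum in the second case is easy to locate. Write $e=\binom s2+r$ with $0\leq r<s$. Then $y+j^*<x+j^*\leq s$, and substitution in the formula for $\tau$ gives
\begin{equation}\label{phi}
\varphi(\delta)=\begin{cases}\tau(e)-\delta(r-\delta)&\mbox{if }0\leq\delta\leq r,\\
\tau(e)-(\delta-r)(s-1-\delta)&\mbox{if }r\leq\delta\leq s-1.\end{cases}
\end{equation}
So $\varphi(\delta)\leq\tau(e)=\varphi(0)=\varphi(r)$, and $\varphi$ is convex on each of the two intervals. The maximum is therefore attained at $y_0$, at $y+j^*$, or at $r$ if $r$ lies between them. As $x$, $s$ and $j^*$ can be found by binary search, $T$ is computable in polynomial time.

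\begin{proposition}\label{graphs}
The largest number of triangles in an admissible graph is $T$. It is attained by a graph whose edges inside $A$ form a colex initial segment.
\end{proposition}

\begin{proof}
If $a=0$, every graph with $e$ edges is admissible and $T=\tau(e)$. So let $a\geq1$. Then $x\leq a$. Let $K$ consist of the first $x$ vertices of $A$. If $y>0$, then $K\neq A$. We begin with the constructions.

\smallskip
{\bf Case 1:} $\rho\geq0$. By (\ref{feasible}) we have $e-w^*\leq\binom{a+c}2-\binom a2$, that is, $\rho\leq(a-x)c$. Take the complete graph on $K\cup C$. Join the first vertex of $A\setminus K$, if there is one, to the first $y$ vertices of $K$. Then add $\rho$ edges between $A\setminus K$ and $C$, joining each vertex of $A\setminus K$ to all of $C$ before passing to the next. This graph is admissible and has $T$ triangles.

\smallskip
{\bf Case 2:} $\rho<0$. Choose $\delta$ attaining the maximum, with $\delta=0$ if $y=0$. We may assume that $e-\delta\leq\binom{x+c}2$. Indeed, otherwise $\delta<e-\binom{x+c}2<y$, so that $r=e-\binom{x+c}2$ lies in the permitted range and can replace $\delta$.

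Put $y'=\min\{\delta,y\}$ and $j=\delta-y'\leq j^*$. Order $K\cup C$ with $K$ first, and take its first $e-\delta$ edges in the colex order. Since $e-\delta\geq\binom{x+j}2$, the set $K$ together with the first $j$ vertices of $C$ is a clique. Join the first vertex of $A\setminus K$ to these $j$ vertices and to the first $y'$ vertices of $K$. (Nothing is added if $y=0$.) The graph has $\varphi(\delta)$ triangles, and it is admissible because $y_0\leq y'\leq y$.

\smallskip
We turn to the upper bound. Among the admissible graphs with the most triangles, choose a graph $G$ for which the number $w$ of edges inside $A$ is largest. Note that $q\leq w\leq w^*$.

The usual shifts between two vertices of $A$, or between two vertices of $C$, preserve $e$ and $w$. They do not decrease the number of triangles, since the shadow of a shift is contained in the shift of the shadow \cite{Fr}. We may thus assume that an edge between $A$ and $C$ remains an edge when either end is replaced by an earlier vertex of the same part.

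Now replace the edges inside $A$ by the first $w$ edges in the colex order. This maximizes both the number of triangles inside $A$ and the number of edges inside every initial interval of $A$. So the total number of triangles does not drop. Do the same for $C$.

Write $w=\binom{x'}2+y'$ with $0\leq y'<x'$. Let $K'$ consist of the first $x'$ vertices of $A$, let $u$ be the next vertex, and let $J$ be the set of neighbors of $u$ in $C$. If $K'=A$, put $J=\emptyset$. Then $J$ is an initial interval of $C$, and it is completely joined to $K'$.

We claim that $J$ is a clique. If not, the colex-first nonedge $c'c''$ of $C$, with $c'<c''$, lies in $J$. Let $\eta$ be the number of neighbors of $c''$ in $C$. All of them are adjacent to $c'$, and the last vertex $v$ of $J$ has at most $\eta$ neighbors in $J$. Deleting $uv$ destroys at most $y'+\eta$ triangles. Adding $c'c''$ then creates at least $x'+\eta$. This contradicts the choice of $G$.

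Thus $K'\cup J$ is a clique, and it contains all neighbors of all vertices of $A\setminus K'$. There are two possibilities.

\smallskip
{\bf Case A:} $J=\emptyset$. Then $G$ has at most $\tau(e-y')+\binom{y'}2$ triangles, and
$$e\leq\binom{x'+c}2+y'=w+cx'+\binom c2 .$$
The right-hand side increases strictly with $w$. Hence $\rho\leq0$. If $\rho=0$, then $w=w^*$ and the bound on the number of triangles equals $T$. If $\rho<0$ and $y_0=0$, then $T=\tau(e)$ and there is nothing to prove. If $\rho<0$ and $y_0>0$, then $q\leq w\leq w^*$ gives $x'=x$ and $y_0\leq y'\leq y$. So the bound is $\varphi(y')\leq T$.

\smallskip
{\bf Case B:} $J\neq\emptyset$. Replacing an edge from $u$ to $J$ by a missing edge from $u$ to $K'$ preserves the number of triangles and increases $w$ by one. By the choice of $G$ the new graph is not admissible, so $w=w^*$ and $K'=K$.

Let $e_0$ be the number of edges inside $K\cup C$. Let $j_1\geq j_2\geq\dots\geq 0$ be the numbers of neighbors in $C$ of the vertices of $A\setminus K$, followed by zeros. The number of triangles is at most
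$$\Phi=\tau(e_0)+\binom{y+j_1}2+\sum_{i\geq2}\binom{j_i}2,$$
where
\begin{equation}\label{constraints}
\binom{x+j_1}2\leq e_0\leq\binom{x+c}2,\qquad e_0+y+\sum_ij_i=e .
\end{equation}
In particular $j_1\leq c$. Among all integers $e_0$ and $j_1\geq j_2\geq\dots\geq0$ satisfying (\ref{constraints}), choose those that maximize $\Phi$ and, subject to this, maximize $e_0$. Put $h=\binom{x+c}2-e_0$.

If $h=0$, then $\sum j_i=\rho\geq0$ and
$$\Phi=\binom{x+c}3+\binom y2+yj_1+\sum_{i\geq1}\binom{j_i}2\leq T,$$
by convexity and because $j_1\leq\min\{\rho,c\}$.

Let $h>0$. We show that $j_1<h$ and $j_2=0$. This is clear if $j_1=0$, so let $j_i$ be the last nonzero term.

Suppose that $h\leq j_i$, and move $h$ units from $j_i$ to $e_0$. The first term of $\Phi$ gains $\sum_{t=1}^h(x+c-1-t)$. The term containing $j_i$ loses at most $\sum_{t=1}^h(y+j_i-t)$. As $y+j_i\leq x+c-1$, this contradicts our choice. Hence $j_i<h$.

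Suppose that $i\geq2$, and move all of $j_i$ to $e_0$. From $e_0$ on, the increments of $\tau$ run through blocks $0,1,\dots,s'-1$ of lengths $s'\geq x+j_1>j_i$. Any $j_i$ consecutive increments are therefore distinct, and their sum is at least $\binom{j_i}2$. This is again a contradiction.

So $\rho=j_1-h<0$. By (\ref{constraints}) we have $j_1\leq j^*$, and thus $\Phi=\varphi(y+j_1)\leq T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Put $a=b_0(\Gamma)$, $c=b_0(\Delta)-a$, $e=b_1(\Delta)$, $p=p_1$ and $q=q_1$. Conditions (1) and (2) imply
$$0\leq b_i(\Gamma)\leq q_i\leq b_i(\Delta),\qquad \beta_2(\Gamma)=p_2\leq\beta_2(\Delta).$$
They also imply (\ref{feasible}), since $p+q=z_1(\Gamma)$ and $e+p\leq z_1(\Delta)$. So $T$ is defined whenever (1) and (2) hold. We have already seen that it is computable in polynomial time.

Consider the profile of a pair. Condition (1) follows from Lemma \ref{initial} and Theorem \ref{KK}(1), and condition (2) is immediate from the meaning of $p_i$ and $q_i$.

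To prove (3), choose an ordered basis of $B_0(\Delta)$ whose first $a$ elements span $B_0(\Gamma)$. Index these by $A$ and the others by $C$. Then $G=\Init(B_1(\Delta))$ is a graph on $A\cup C$ with $e$ edges. By Lemma \ref{initial}(3) it has at least $z_2(\Delta)=\beta_2(\Delta)$ triangles. By (\ref{restrict}), the number $w$ of its edges inside $A$ is the dimension of $B_1(\Delta)\cap\bigwedge^2B_0(\Gamma)$. The subspace $Z_1(\Gamma)$ of $\bigwedge^2B_0(\Gamma)$ has dimension $p+q$ and meets that intersection in dimension $q$. Hence $q\leq w$ and $w+p\leq\binom a2$. So $G$ is admissible, and Proposition \ref{graphs} gives (3).

Conversely, assume (1)--(3). For $X=\Gamma,\Delta$ and $i=0,1,2$ we choose families $\cB_i(X)\subseteq\cZ_i(X)$ of $(i+1)$-sets, of sizes $b_i(X)$ and $z_i(X)$. Let $G$ be the graph provided by Proposition \ref{graphs}. Put
$$\cB_0(\Gamma)=\binom A1,\qquad \cB_0(\Delta)=\binom{A\cup C}1,\qquad \cB_1(\Delta)=G .$$
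Let $\cB_1(\Gamma)$ consist of the first $b_1(\Gamma)\leq q$ edges of $G$ inside $A$. Both families $\cB_2$ are empty.

For $i=0,1$, obtain $\cZ_i(\Gamma)$ from $\cB_i(\Gamma)$ by adding $q_i-b_i(\Gamma)$ members of $\cB_i(\Delta)$ and $p_i$ sets outside $\cB_i(\Delta)$. Obtain $\cZ_i(\Delta)$ from $\cB_i(\Delta)$ by adding the same $p_i$ sets and $\beta_i(\Delta)-p_i$ further sets. For $i=0$ we use new vertices as needed. For $i=1$ we can keep $\cZ_1(\Gamma)$ inside $A$ because $G$ is admissible, and we can keep $\cZ_1(\Delta)$ inside $A\cup C$ by (1).

Finally, let $\cZ_2(\Gamma)$ consist of $\beta_2(\Gamma)$ triangles of the graph $\cB_1(\Gamma)$. Extend it to a family $\cZ_2(\Delta)$ of $\beta_2(\Delta)$ triangles of $G$. This is possible by (1) and (3).

By construction $\sh\cZ_i(X)\subseteq\cB_{i-1}(X)$ for $i=1,2$. So, with a new vertex $o$, the formula
$$X=\{\emptyset,\{o\}\}\cup\bigcup_i\cZ_i(X)\cup\bigcup_i o*\cB_i(X)$$
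defines complexes $\Gamma\subseteq\Delta$. By Lemma \ref{apex}, the cycles $\partial(e_o\wedge e_F)$ with $F\in\cZ_i(X)$ form a basis of $Z_i(X)$. Those with $F\in\cB_i(X)$ are boundaries. They span $B_i(X)$, whose dimension is $f_{i+1}(X)-z_{i+1}(X)=|\cB_i(X)|$. Therefore
$$\dim(Z_i(\Gamma)\cap B_i(\Delta))=|\cZ_i(\Gamma)\cap\cB_i(\Delta)|=q_i ,$$
and by (\ref{coordinates}) the pair has the required profile.
\end{proof}

\begin{example}\label{small}
Let $f(\Gamma)=(4,6,0)$, $\beta(\Gamma)=(0,3,0)$, $f(\Delta)=(5,10,4)$ and $\beta(\Delta)=(0,3,1)$. Conditions (1) and (2) allow $p_1=0,1,2,3$. The corresponding values of $T(3,1,3,p_1,3-p_1)$ are $1,0,1,0$. Hence only $p_1=0$ and $p_1=2$ occur.

This can be seen directly. The complex $\Gamma$ is a complete graph on four vertices, and the triangles of $\Delta$ bound a tetrahedron. These two sets of four vertices share either four or three elements.
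\end{example}

\section{Homological rigidity of colex families}\label{rigid_section}

In Example \ref{small} the numerical data determine both complexes, and only their relative position is free. To produce large examples of the same kind we need a homological analog of Theorem \ref{KK}(2).

For $n_k>\dots>n_2>k$, let $\cC(n_k,\dots,n_2)$ be the colex family with $\sum_{i=2}^k\binom{n_i}i$ members of size $k$. Thus $\cC(n_2)$ is the complete graph on a set $L$ of $n_2$ vertices, and for $k\geq3$
$$\cC(n_k,\dots,n_2)=\binom Nk\cup v*\cC(n_{k-1},\dots,n_2),$$
where $|N|=n_k$, $v\notin N$, and the last family has all its vertices in $N$. Every vertex of $L$ is an apex. By Lemma \ref{apex}, the cycle space has dimension $\sum_{i=2}^k\binom{n_i-1}i$. Since $|L|>k$, each member avoids some apex, and so it occurs in a cycle.

\begin{proposition}\label{rigid}
Let $2\leq k\leq4$, $n_2\geq20$, and $n_{i+1}\geq2n_i$ for $2\leq i<k$. If a family $\cF$ of $k$-sets satisfies
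$$|\cF|=\sum_{i=2}^k\binom{n_i}i\qquad\mbox{and}\qquad z(\cF)=\sum_{i=2}^k\binom{n_i-1}i,$$
then $\cF$ is isomorphic to $\cC(n_k,\dots,n_2)$.
\end{proposition}

In the last step of the proof, extremality of a Betti number fixes the size of a link and permits induction. Babson, Novik and Thomas \cite{BNT} use this technique to prove uniqueness of their universal lexsegment complexes among shifted complexes with a given $f$-vector. Here $\cF$ is not assumed to be shifted, and the size of its shadow is not given.

\begin{proof}
We use induction on $k$. Let $k=2$, and let the components of the graph $\cF$ have $r_1+1,r_2+1,\dots$ vertices, with $r_j\geq1$. Then $\sum r_j=|\cF|-z(\cF)=n_2-1$, and so $|\cF|\leq\sum\binom{r_j+1}2\leq\binom{n_2}2$. Equality forces a single complete component.

Let $k\geq3$. Put $n=n_k\geq40$, $m=n_{k-1}\leq n/2$ and $Z=Z(\cF)$. For a vertex $w$, consider the vectors $g_v=e_v-e_w$, $v\neq w$, in any order, and let $\Init_w(Z)$ be the corresponding initial family. If $w\notin F$, then $g_F$ and $e_F$ have the same coefficient in any cycle. Hence $\Init_w(Z)$ is a subfamily of $\cF$ that avoids $w$.

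By hypothesis the two ends of (\ref{BKineq}) are equal. Theorem \ref{KK}(2) now shows that
\begin{equation}\label{in_colex}
\Init_w(Z)\cong\cC(n_k-1,\dots,n_2-1)
\end{equation}
for every $w$ and every order. In particular, each vertex is avoided by some clique of $\cF$ of size $n-1$.

We claim that $\cF$ has a clique of size $n$. Fix a clique $Q$ of size $n-1$. Suppose that two distinct vertices $y,y'\notin Q$ each lie in a clique of size $n-1$. Counting the members inside $Q$, those containing $y$, and those containing $y'$ but not $y$, we get
$$|\cF|\geq\binom{n-1}k+\binom{n-2}{k-1}+\binom{n-3}{k-1}.$$
On the other hand $|\cF|\leq\binom nk+\binom{m+1}{k-1}$. Together these give
$$\binom{n-3}{k-1}\leq\binom{n-2}{k-2}+\binom{m+1}{k-1}.$$
Dividing by the left-hand side yields the contradiction
$$1\leq\frac{(k-1)(n-2)}{(n-k)(n-k-1)}+\left(\frac{m+1}{n-3}\right)^{k-1}\leq\frac{3\cdot38}{36\cdot35}+\left(\frac{21}{37}\right)^2<1.$$

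So exactly one vertex $y\notin Q$ lies in a clique of size $n-1$. Put $N=Q\cup\{y\}$. For $w\in Q$, a clique of size $n-1$ avoiding $w$ must be $N\setminus\{w\}$. Every $k$-subset of $N$ avoids some $w\in Q$, and the claim follows.

Put $\delta=z(\cF)-\binom{n-1}k=\sum_{i=2}^{k-1}\binom{n_i-1}i$. Since $\delta>0$, some cycle in $Z$ involves a vertex $v\notin N$. Take $w\in N$, and order the other vertices with $N\setminus\{w\}$ first and $v$ last. By (\ref{restrict}), $\Init_w(Z)$ contains all $k$-subsets of $N\setminus\{w\}$, as well as a set containing $v$. By (\ref{in_colex}) it has exactly $n$ vertices, so it has no others. Thus exactly $\delta$ of its members contain $v$. By (\ref{restrict}) again, the cycles that avoid $v$ have codimension $\delta$ in $Z$.

Let $\cL=\{F\setminus\{v\}:v\in F\in\cF\}$. Contraction with $e_v^*$ maps $Z$ onto a $\delta$-dimensional subspace of $Z(\cL)$. Applying (\ref{BKineq}) to $\cL$, we obtain
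$$|\cL|\geq z(\cL)+\sh_{k-1}(z(\cL))\geq\delta+\sh_{k-1}(\delta)=|\cF|-\binom nk\geq|\cL| .$$
Equality holds throughout. Therefore $z(\cL)=\delta$ and $\cF=\binom Nk\cup v*\cL$, and by induction $\cL\cong\cC(n_{k-1},\dots,n_2)$.

Finally, every cycle of $\cL$ is the contraction of a cycle of $\cF$. By (\ref{link}) it is the boundary of a chain on $N$. Since every member of $\cL$ occurs in a cycle, all vertices of $\cL$ lie in $N$.
\end{proof}

\section{Quadratic congruences and pairs of dimension three}\label{three_section}

We now prove Theorem \ref{Thm2}. It is enough to treat $d=3$, since an array can be padded with zeros. The reduction is from the following problem.

\begin{theorem}[Manders--Adleman \cite{MA}]\label{MAthm}
Given integers $0\leq\alpha<\mu$ and $g\geq1$ in binary, it is NP-complete to decide whether $x^2\equiv\alpha\pmod\mu$ for some integer $x$ with $0\leq x\leq g$.
\end{theorem}

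Fix such an instance and put
\begin{gather*}
\sigma=10g^3,\qquad S=\sigma^2/2=50g^6,\qquad h=20g^6,\qquad R=\mu S,\\
P=\sigma R+1,\qquad \ell=2h+1,\qquad m=3R,\qquad n=2P .
\end{gather*}
These numbers satisfy $\ell\geq20$, $m\geq2\ell$ and $n\geq2m$.

Let $\Delta_0$ be the complex on $n+g+1$ vertices whose faces are all sets of size at most three, together with the members of
$$\cC(n,m,\ell)=\binom N4\ \cup\ v*\binom M3\ \cup\ v*v'*\binom L2 .$$
Here $L\subset M\subset N$ have sizes $\ell,m,n$, while $v'\in N\setminus M$ and $v\notin N$.

Let $\Gamma_0$ be the following complex on $P+g+2$ vertices. Single out a vertex $u$ and a set $D$ of $g$ other vertices. The faces are the sets of size at most three that contain none of the pairs $\{u,u'\}$ with $u'\in D$.

\begin{lemma}\label{models}
A complex with the $f$-vector of $\Gamma_0$ is isomorphic to $\Gamma_0$. A complex with the $f$-vector and the Betti numbers of $\Delta_0$ is isomorphic to $\Delta_0$.
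\end{lemma}

\begin{proof}
The triangles of $\Gamma_0$ form the family $\cC(P+g+1,P+1)$, and they cover all its edges and vertices. So the first assertion follows from Theorem \ref{KK}. In the second assertion the $f$-vector forces a complete $2$-skeleton, and Proposition \ref{rigid} determines the $3$-faces.
\end{proof}

Our next task is to compute $q_2$ for a copy $\Gamma$ of $\Gamma_0$ inside $\Delta_0$. Let $W$ be the vertex set of $\Gamma$, and keep the names $u$ and $D$. Since $\Delta_0$ has a complete $2$-skeleton, every placement of $W$, $u$ and $D$ is allowed.

Only $g+1$ vertices lie outside $N$, so $|W\cap N|=P'+1$ with $P'\geq P$. Put $x=|D\cap N|$ if $u\in N$, and $x=0$ otherwise. Then $0\leq x\leq g$. Let
$$\cS=\sh\cC(n,m,\ell)=\binom N3\ \cup\ v*\binom M2\ \cup\ v*v'*\binom L1 ,$$
and let $H$ be the graph $\{F\setminus\{v\}:v\in F\in\cS\cap\Gamma\}$.

\begin{lemma}\label{q2}
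For the pair $\Gamma\subseteq\Delta_0$,
$$q_2=\binom{P'}3-x(P'-1)+\binom{x+1}2+z(H).$$
Moreover, $z(H)=\binom Y2+\varepsilon$ for some integers $Y\geq0$ and $-g\leq\varepsilon\leq\ell$.
\end{lemma}

\begin{proof}
If $\zeta\in Z(\cS)$ and $o\in L$, then $e_o\wedge\zeta$ is a chain of $\Delta_0$ with boundary $\zeta$. Hence $B_2(\Delta_0)=Z(\cS)$, and so $q_2=z(\cS\cap\Gamma)$.

Let $\Gamma'$ be the subcomplex of $\Gamma$ induced on $W\cap N$. Since $P'>g$, it has a vertex outside $D\cup\{u\}$. This vertex forms a face with every vertex and every edge of $\Gamma'$. So $\widetilde H_1(\Gamma')=0$, and Lemma \ref{apex} gives
$$z_2(\Gamma')=\binom{P'-1}3+\binom{P'-1-x}2=\binom{P'}3-x(P'-1)+\binom{x+1}2 .$$
The family $\cS\cap\Gamma$ consists of the triangles of $\Gamma'$ and of $v*H$, and $H$ is a subgraph of $\Gamma'$. Contraction with $e_v^*$ maps $Z(\cS\cap\Gamma)$ to $Z(H)$ with kernel $Z_2(\Gamma')$. It is onto because every cycle of $H$ bounds in $\Gamma'$. This proves the formula.

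Let $M'$ be the set of vertices of $M$ adjacent to $v$ in $\Gamma$; it is empty if $v\notin W$. The graph $H$ arises from the complete graph on $M'$ by deleting at most $g$ edges and adding at most $\ell$ edges at $v'$. Adding an edge raises the dimension of the cycle space by $0$ or $1$. So we may take $Y=\max\{|M'|-1,0\}$.
\end{proof}

The integer $x$ will be the unknown of the congruence. Its square enters through the expansion of $\binom Y2$, and the term $\varepsilon$ absorbs the smaller terms of that expansion.

\begin{proposition}\label{reduction}
Put $Q=\binom P3+\binom R2+S\alpha+h$. There is a copy of $\Gamma_0$ in $\Delta_0$ with $q_2=Q$ if and only if $x^2\equiv\alpha\pmod\mu$ for some $0\leq x\leq g$.
\end{proposition}

\begin{proof}
If $P'=P$, then by Lemma \ref{q2} the equation $q_2=Q$ reads
\begin{equation}\label{first}
\binom Y2-\binom R2=\sigma Rx+S\alpha+h-\binom{x+1}2-\varepsilon .
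\end{equation}
Write $Y=R+t$ and $t=\sigma x-y$. The left-hand side equals $Rt+\binom t2$. Expanding it shows that (\ref{first}) is equivalent to
\begin{equation}\label{second}
S(x^2-\mu y-\alpha)=h-\varepsilon-E,
\end{equation}
where
$$E=\binom{x+1}2+\binom{y+1}2-\sigma xy-\frac{\sigma x}2 .$$
For $0\leq x\leq g$ and $0\leq y\leq g^2$ we have $-15g^6\leq E\leq2g^4$, and hence
\begin{equation}\label{error}
|E|\leq h .
\end{equation}

Suppose first that $q_2=Q$. Since $S\alpha+h<R$, we have $Q<\binom P3+R^2$. If $P'>P$, then Lemma \ref{q2} and the inequality $P>10R$ give
$$q_2\geq\binom{P'}3-g(P'-1)\geq\binom{P+1}3-gP=\binom P3+\frac{P(P-1-2g)}2>Q .$$
So $P'=P$, and (\ref{first}) holds. We show that $0\leq y\leq g^2$.

The right-hand side of (\ref{first}) is at least $-g^2-\ell\geq-42g^6>-(R-1)$. For $0\leq Y<R$ the left-hand side is at most $-(R-1)$. Hence $t\geq0$. The right-hand side is also at most $\sigma Rx+S(\mu-1)+h+g<R(\sigma x+1)$. Hence $t\leq\sigma x$, that is, $y\geq0$. Finally,
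$$Ry=\binom t2+\binom{x+1}2+\varepsilon-S\alpha-h\leq Sg^2+g^2+\ell<S(g^2+1),$$
so $y\leq g^2$.

By (\ref{error}), the right-hand side of (\ref{second}) now lies between $-\ell$ and $2h+g$. Its absolute value is at most $41g^6<S$. Therefore $x^2-\mu y-\alpha=0$.

Conversely, suppose that $0\leq x\leq g$ and $x^2=\alpha+\mu y$ for an integer $y$. Since $0\leq\alpha<\mu$, we have $0\leq y\leq x^2$. Put $Y=R+\sigma x-y$ and $\varepsilon=h-E$. Then $R\leq Y\leq2R$, and $0\leq\varepsilon\leq\ell-1$ by (\ref{error}). Let $W$ consist of
\begin{enumerate}
\item all $g+1$ vertices outside $N$;
\item $\varepsilon+1$ vertices of $L$ and $Y-\varepsilon$ vertices of $M\setminus L$;
\item $P-Y$ vertices of $N\setminus M$, one of which is $v'$.
\end{enumerate}
This is possible because $0\leq Y-\varepsilon\leq2R\leq m-\ell$ and $g+2\leq P-Y\leq n-m$. Choose $u$ and $x$ elements of $D$ from the third group, avoiding $v'$. Choose the other $g-x$ elements of $D$ from the first group, avoiding $v$.

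For this copy $P'=P$. The graph $H$ is the complete graph on the $Y+1$ vertices of $W\cap M$, together with $\varepsilon+1$ edges joining it to $v'$. So $z(H)=\binom Y2+\varepsilon$. Both sides of (\ref{second}) vanish, and hence $q_2=Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
The face numbers of $\Gamma_0$ and $\Delta_0$ are sums of at most three binomial coefficients in the parameters above. By Lemma \ref{apex}, their only nonzero Betti numbers are
\begin{align*}
\beta_2(\Gamma_0)&=\binom{P+g}3+\binom P2,\\
\beta_2(\Delta_0)&=\binom{n+g}3-\binom{n-1}3-\binom{m-1}2-(\ell-1),\\
\beta_3(\Delta_0)&=\binom{n-1}4+\binom{m-1}3+\binom{\ell-1}2 .
\end{align*}
Form the array with these face numbers and Betti numbers, and with relative Betti numbers
$$\bigl(0,\ 0,\ \beta_2(\Delta_0)-\beta_2(\Gamma_0)+Q,\ \beta_3(\Delta_0)+Q\bigr).$$
Its entries are fixed polynomials in $\alpha$, $\mu$ and $g$, so it can be written down in polynomial time. By Lemma \ref{models} and (\ref{coordinates}), it is a profile exactly when $\Delta_0$ contains a copy of $\Gamma_0$ with $q_2=Q$. Proposition \ref{reduction} and Theorem \ref{MAthm} complete the proof.
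\end{proof}

\section{Remarks on filtrations and near-cones}

We end with two consequences of the results and two questions.

The barcode of the two-step filtration $\Gamma\subseteq\Delta$ has, in degree $i$, exactly $p_i$ bars covering both steps. It has $\beta_i(\Gamma)-p_i$ bars covering only the first step and $\beta_i(\Delta)-p_i$ covering only the second. A profile is thus the same thing as a barcode together with the two $f$-vectors. By Theorem \ref{Thm2}, it is NP-hard to decide whether a barcode is compatible with prescribed face numbers, already for filtrations of length two in dimension three.

The pairs constructed in the proof of Theorem \ref{Thm1} are near-cones with a common apex. So in dimension at most two every profile is attained by such a pair, and the set of profiles does not depend on $\field$. Duval \cite{Du} proved that pairs of near-cones suffice, in all dimensions, for his coarser problem. We do not know the answers to the following questions for $d\geq3$.
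\begin{enumerate}
\item Is every profile attained by a pair of near-cones with a common apex?
\item For fixed $d$, does the problem of recognizing profiles belong to NP?
\end{enumerate}

\end{document}
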